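\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\bS}{\mathbf S}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{One-dimensional sieves with gaps longer than $x\log x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remove one residue class modulo each prime $p\le x$, and up to three further classes modulo a vanishing proportion of the primes in $(x/\log x,x]$. We show that the classes can be chosen to delete an interval of length $x\log x\,(\log\log x)^{c\log\log\log\log x}$. Hence there is a bounded one-dimensional sieving system, in the sense of Ford, Konyagin, Maynard, Pomerance and Tao, whose gaps infinitely often exceed $x\log x$ by every power of $\log\log x$. For the sieve of Eratosthenes itself the record is $x\log x/\log\log\log x$, and we do not improve it: our method misses that case by a constant factor in a covering multiplicity. We also show that one class per prime suffices to cover an arbitrary set of $x(\log x)^{1/11}$ positive integers up to $x\log^2x$.
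\end{abstract}

\maketitle

\section{Introduction}

How long an interval can a one-dimensional sieve by the primes up to $x$ delete? Let $Y(x)$ be the answer when one residue class is removed modulo each prime, and write $\log_k$ for the $k$-fold iterated logarithm. Maier and Pomerance \cite{MP} conjectured that $Y(x)=x(\log x)^{2+o(1)}$. All known lower bounds, however, are smaller than $x\log x$. Rankin \cite{Ran}, then Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT}, and then in 2026 the ``tilted sieve'' of GPT-5.6 Sol (see Freiberg's account \cite{Fr}) obtained in turn
\begin{equation}\label{records}
Y(x)\gg\frac{x\log x\log_3x}{(\log_2x)^2},\qquad
Y(x)\gg\frac{x\log x\log_3x}{\log_2x},\qquad
Y(x)\gg\frac{x\log x}{\log_3x}.
\end{equation}
In this paper we pass the length $x\log x$ for a sieve that differs very little from that of Eratosthenes. The setting is the following one, due to Ford, Konyagin, Maynard, Pomerance and Tao \cite{FKMPT}.

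\begin{definition}[Sieving system]
A \emph{sieving system} assigns a set $I_p\subset\Z/p\Z$ to each prime $p$. It is \emph{non-degenerate} if always $|I_p|<p$, \emph{$B$-bounded} if always $|I_p|\le B$, and \emph{one-dimensional} if
\[
\prod_{p\le x}\Big(1-\frac{|I_p|}p\Big)\sim\frac{C_1}{\log x}
\]
for some $C_1>0$. Its \emph{sifted set} $S_x$ consists of the integers that lie in no $I_p$ with $p\le x$.
\end{definition}

By \cite{FKMPT}, if such a system has all three properties and the primes with $I_p\ne\emptyset$ have a density, then $S_x$ has gaps of length $x(\log x)^\delta$ for a small $\delta>0$. We know of no bounded one-dimensional system for which a longer gap than that in \eqref{records} has been established.

\begin{theorem}[Main theorem]\label{main}
There is an absolute constant $c>0$ with the following property. For all large $x$ there are non-empty sets $I_p\subset\Z/p\Z$, for $p\le x$, which together contain every positive integer up to
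\[
x\log x\,(\log_2x)^{c\log_4x}.
\]
One has $|I_p|=1$ with $o(\pi(x))$ exceptions. The exceptional primes exceed $x/\log x$ and satisfy $|I_p|\le4$.
\end{theorem}

The additional classes have total density $O(\log_2x/\log x)$. Thus the number of congruences and the density of the sifted set are asymptotically the same as for the sieve of Eratosthenes.

\begin{cor}\label{system}
There is a non-degenerate, $4$-bounded, one-dimensional sieving system, with every $I_p$ non-empty, such that $S_x$ has a gap of length at least $x\log x\,(\log_2x)^{c\log_4x}$ for arbitrarily large $x$.
\end{cor}

\begin{proof}
Let $x_1<x_2<\cdots$ be large and rapidly increasing. For $x_j/\log x_j<p\le x_j$ take the set $I_p$ given by Theorem \ref{main} with $x=x_j$, and take $I_p=\{0\}$ for all other $p$. Then $\sum_p(|I_p|-1)/p$ converges, so the system is one-dimensional. By the Chinese Remainder Theorem, translating the sets $I_p$ with $p\le x_j/\log x_j$ independently merely translates $S_{x_j}$. We may therefore assume that each of them contains the single class prescribed by Theorem \ref{main} at $x_j$.
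\end{proof}

\begin{remark}\label{short}
The natural goal is Theorem \ref{main} with no exceptional primes, and we fall short of it. The last step of the proof needs certain integers to be covered at least once on average. One class per prime covers them about $1/(2e^\gamma)=0.28\ldots$ times, where $\gamma$ is Euler's constant, and this is the only reason for taking four classes. No new bound for $Y(x)$ or for gaps between primes is claimed.
\end{remark}

The argument rests on the observation that the method of \cite{FKMPT} can be freed from the additive structure of the interval. With one class per prime, this gives the following result.

\begin{theorem}[Covering arbitrary sets]\label{arbitrary}
Let $x$ be large, and let $\cA$ be any set of at most $x(\log x)^{1/11}$ integers in $[1,x\log^2x]$. Then $\cA$ can be covered by one residue class modulo each prime $p\le x$.
\end{theorem}

For comparison, a greedy choice of classes handles sets of size $cx$, and the corresponding statement in \cite{FKMPT} concerns an interval of length $x(\log x)^{1/835}$.

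\subsection{Comparison of methods}

The constructions behind \eqref{records} remove the class $0$ modulo most large primes. This leaves the integers with a very large prime factor, chiefly the primes. In \cite{FGKMT} and in the tilted sieve these are covered in groups of about $\log_2x$, supplied by Maynard's sieve weights. The size of the groups keeps the length below $x\log x$.

The method of \cite{FKMPT} is different. Most classes are chosen at random. For a prime $q$ that has $H$ multiples in the interval, one then selects a class modulo $q$ which happens to escape all the random classes with moduli above a power of $H$. This is more efficient than a typical class by a factor of order $\log x/\log H$.

We use this device on the integers with a very large prime factor. They form a set of density about $1/\log x$, so a class modulo $q$ contains only about $L=H/\log x$ of them. Our main point is that the cutoff may then be a power of $L$ in place of a power of $H$, and that this requires no knowledge of how the set is distributed. Although $H$ is always at least $\log x$, the number $L$ can be very small. Summing the gain over all sizes of $q$ yields a factor
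\[
\int\frac{d\log L}{\log L}\asymp\log_3x .
\]
The smooth numbers are handled by the tilt, at the price of a factor of order $\log_3x$. The two factors cancel, leaving the constant in Remark \ref{short}.

Several ingredients are borrowed. The use of many sizes of $q$, each with its own cutoff, and the weighting of a class by its reciprocal probability of survival come from \cite{FKMPT}. The tilt, the division of classes into blocks, and the control of correlations through greatest common divisors come from the tilted sieve \cite{Fr}. The hypergraph covering theorem is that of \cite{FGKMT}. No sieve weights are used, and the arithmetic input is limited to the prime number theorem, Mertens' theorems and a count of smooth numbers.

The longest known gaps between primes \cite{OAI}, and the strings of composite polynomial values in \cite{Rad}, are obtained with the help of primes much larger than $x$. Those arguments do not produce gaps in $S_x$.

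\subsection{Notation}

We fix a sufficiently small absolute constant $0<\eps<1/100$. Implied constants may depend on $\eps$ unless they are called absolute, and $x$ is large in terms of $\eps$. The letters $p,q$ denote primes, and $[1,y]$ denotes a set of integers. Random objects are usually written in boldface.

\section{Outline}

Both theorems use the same random sieve. Put $W=(\log x)^{100}$, and let $y,z,\tau$ satisfy
\begin{equation}\label{ranges}
x\le y\le x\log^2x,\qquad W<z\le\frac x{\log x},\qquad 0\le\tau\le\frac{2\log_3x}{\log x}.
\end{equation}
Let $\theta_p=1$ for $p\le W$ and $\theta_p=p^{-\tau}$ for $W<p\le z$. Independently for each $p\le z$, choose a class $\mathbf a_p$ modulo $p$ as follows: with probability $\theta_p$ draw it uniformly from $\Z/p\Z$, and otherwise take $\mathbf a_p=0$. Let $\bS_w$ and $\bS_{w,z}$ be the sets of integers avoiding these classes for $p\le w$ and for $w<p\le z$ respectively, and let $\bS=\bS_z$.

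If a finite set $f$ occupies $\nu$ classes modulo $p$, then it avoids $\mathbf a_p$ with probability
\begin{equation}\label{local}
\pi_p(f)=\begin{cases}\theta_p(1-\nu/p)&\text{if $p$ divides an element of $f$},\\ 1-\theta_p\nu/p&\text{otherwise}.\end{cases}
\end{equation}
For $w\le W$ we write
\[
\sigma_w(f)=\PR(f\subset\bS_{w,z})=\prod_{w<p\le z}\pi_p(f),\qquad
\sigma_w=\prod_{w<p\le z}\Big(1-\frac{\theta_p}p\Big),
\]
and $\sigma_w(n)=\sigma_w(\{n\})$. If $r(n)$ is the product of the primes in $(W,z]$ that divide $n$, then \eqref{local} gives
\begin{equation}\label{single}
\sigma_w(n)\le r(n)^{-\tau}\sigma_w\le\sigma_w .
\end{equation}

\subsection{Basic strategy}\label{strategy}

For Theorem \ref{main} we put $\Lambda=(\log_2x)^{\log_4x}$ and take
\begin{equation}\label{params}
y=\Lambda^{\eps/3}x\log x,\qquad z=x^{1/(\eps\log_3x)},\qquad \tau=(1+2\eps)\frac{\log_3x}{\log x}.
\end{equation}
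The classes are chosen in four stages.
\begin{enumerate}
\item (Random stage) For $p\le z$ take the class $\mathbf a_p$.
\item (Zero stage) For $z<p\le x/\log x$ take the class $0$.
\item (Greedy stage) Use the primes in $(x/\log x,x/2]$ to cover all but $o(x/\log x)$ of the remaining integers in $[1,y]$.
\item (Clean-up stage) Give each integer still uncovered its own prime in $(x/2,x]$.
\end{enumerate}
Unused primes receive an arbitrary class. Only the third stage needs proof.

An integer $n\le y$ that survives the second stage either is $z$-smooth or belongs to
\[
\cA_0=\{n\le y: n\text{ has a prime factor exceeding }x/\log x\}.
\]
By Mertens' theorem $|\cA_0|\ll y\log_2x/\log x$, so
\begin{equation}\label{sizeA}
|\cA_0|\le\Lambda x .
\end{equation}
Let $\cC$ be the set of $z$-smooth $n\le y$ with $r(n)\ge x^{1-\eps}$. If $u=\log y/\log z$ tends to infinity and $z\ge\log^2y$, there are $yu^{-(1+o(1))u}$ integers up to $y$ that are $z$-smooth \cite{CEP}. Here $u\sim\eps\log_3x$, and hence
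\begin{equation}\label{sizeC}
|\cC|\le\Lambda^{-\eps/2}x\log x .
\end{equation}

The other $z$-smooth numbers may be left to the last stage. Indeed, if such an $n$ exceeds $x/\log^2x$, then $n/r(n)\ge x^{2\eps/3}$. It follows that $n$ has a divisor of size at least $x^{\eps/3}$ which is either a square or $W$-smooth. By Rankin's trick the number of these $n$ is
\[
\ll yx^{-\eps/6}+yx^{-\eps/(3\log W)}\prod_{p\le W}\big(1-p^{-1+1/\log W}\big)^{-1}=o\Big(\frac x{\log x}\Big),
\]
as the product is $(\log W)^{O(1)}$. This is our first reduction: it is enough to cover all but $o(x/\log x)$ elements of $\cA_0\cap\bS$ and of $\cC\cap\bS$ in the greedy stage.

We record the cost of the tilt. Since $\theta_p\ge p^{-\tau}$,
\[
\sigma_w\le\frac1{\zeta(1+\tau)}\prod_{p\le w}\Big(1-\frac1p\Big)^{-1}\prod_{p>z}\big(1-p^{-1-\tau}\big)^{-1}.
\]
We have $\zeta(1+\tau)\ge1/\tau$. Also $\sum_{p>z}p^{-1-\tau}\ll z^{-\tau}/(\tau\log z)\le e^{-1/\eps}$, with an absolute constant. As $\eps$ is small, the parameters \eqref{params} therefore give
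\begin{equation}\label{cost}
\sigma_w\le(1+\eps)e^\gamma\tau\log w\qquad(\log_2x\le w\le W).
\end{equation}

\subsection{The greedy stage: blocks and weights}\label{blocks}

We return to general parameters \eqref{ranges}, and treat one dyadic range of primes $q\in(Q,2Q]$ at a time. Call $(\cA,Q,L,w)$ \emph{admissible} if $\cA\subset[1,y]$, $L$ is a positive integer, and
\begin{equation}\label{admissible}
\frac x{\log x}\le Q\le\frac x4,\qquad \frac{|\cA|}{\eps Q}\le L\le\frac{\log x}{(\log_2x)^2},\qquad L^2(\log_2x)^2\le w\le W.
\end{equation}
The associated error parameter is
\begin{equation}\label{eta}
\eta=\frac{L^2(\log_2x)^2}w+\frac1{(\log x)^{20}}.
\end{equation}

For each $q\in(Q,2Q]$, divide the elements of $\cA$ in each class modulo $q$ into as few \emph{blocks} of size at most $L$ as possible. This creates at most $q+|\cA|/L\le(1+\eps)q$ blocks. After adding empty blocks, we obtain a list $\mathcal B_q$ of exactly $N_q=\lfloor(1+\eps)q\rfloor$ blocks. It is fixed before the classes $\mathbf a_p$ are drawn. Let $e_q(n)$ be the block containing $n\in\cA$.

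We give a block $e$ the weight
\begin{equation}\label{lambda}
\bm\lambda(e)=\frac{1_{\mathbf f\subset\bS_{w,z}}}{\sigma_w(\mathbf f)},\qquad\text{where }\mathbf f=e\cap\bS_w .
\end{equation}
Thus a block has positive weight only if the primes in $(w,z]$ remove nothing from it that the smaller primes have spared. For $f\subset[1,y]$ with $|f|\le L$, \eqref{local} shows that
\[
\sigma_w(f)\ge y^{-\tau L}\prod_{w<p\le z}\Big(1-\frac Lp\Big)\ge\exp(-O(L\log_2x)).
\]
Consequently
\begin{equation}\label{crude}
\bm\lambda(e)\le x^{o(1)} .
\end{equation}

We shall pick a block for each $q$ with probability proportional to its weight. Section \ref{sec:cover} deduces Theorems \ref{main} and \ref{arbitrary} from the properties of these random blocks. Section \ref{sec:conc} reduces those properties to two variance bounds, which are proved in Section \ref{sec:corr}.

\section{Greedy sieving via hypergraph covering}\label{sec:cover}

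\begin{theorem}[Second reduction]\label{second}
Let $(\cA,Q,L,w)$ be admissible. To each outcome of the random stage, with sifted set $S$, one can attach a set $\cE\subset\cA\cap S$ and random subsets $\be_q$ of $\cA\cap S$, for $Q<q\le2Q$, with the following properties.
\begin{itemize}
\item[(i)] The set $\be_q$ has at most $L$ elements, all congruent modulo $q$, and $\PR(n\in\be_q)\le x^{-3/4}$ for every $n$.
\item[(ii)] For each $n\in(\cA\cap S)\setminus\cE$,
\[
\sum_{Q<q\le2Q}\PR(n\in\be_q)\ge\frac{1-5\eps}{\sigma_w(n)}\cdot\frac{\log2}{\log x}.
\]
\item[(iii)] The mean of $|\cE|$ over the outcomes of the random stage is $O(\eta LQ\sigma_w)$.
\end{itemize}
\end{theorem}

In (i) and (ii) the outcome of the random stage is held fixed. To pass from these fractional coverings to actual ones we use the following consequence of \cite[Theorem 3]{FGKMT}, which is derived in the appendix. It allows larger sets than \cite[Lemma 3.1]{FKMPT}, and any multiplicity bounded away from $1$.

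\begin{lemma}[Hypergraph covering lemma]\label{hcl}
There is a constant $C=C(\eps)\ge2$ for which the following holds. Let $|V|\le x^2$ and $s\le x$. Let $\be_1,\dots,\be_s$ be random subsets of $V$, each of size at most $\log x/(\log_2x)^C$. Suppose that for all $i$, all $v\in V$ and all $v'\in V\setminus\{v\}$,
\[
\PR(v\in\be_i)\le x^{-3/4},\qquad \sum_{k=1}^s\PR(v,v'\in\be_k)\le x^{-1/2},\qquad \sum_{k=1}^s\PR(v\in\be_k)\ge1+\eps .
\]
Then one can choose a possible value $e_i$ of each $\be_i$ so that $|V\setminus\bigcup_ie_i|\ll|V|/\log^4x$.
\end{lemma}

Together these two results give a convenient criterion.

\begin{lemma}\label{criterion}
Let $B\in\{1,2,3,4\}$. Let $(\cA,Q_j,L_j,w_j)$ be a finite family of admissible quadruples with the same set $\cA$ and with error parameters $\eta_j$. Assume that the intervals $(Q_j,2Q_j]$ are disjoint, that $L_j\le\log x/(\log_2x)^C$, and that
\begin{gather}
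\sum_j\eta_jL_jQ_j\sigma_{w_j}=o\Big(\frac x{\log x}\Big),\label{condA}\\
\frac{B\log2}{\log x}\sum_j\frac1{\sigma_{w_j}(n)}\ge1+7\eps\qquad(n\in\cA).\label{condB}
\end{gather}
Then, with probability $1-o(1)$, all but $o(x/\log x)$ elements of $\cA\cap\bS$ can be covered using at most $B$ classes modulo each prime in $\bigcup_j(Q_j,2Q_j]$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{second} to each quadruple. By \eqref{condA} and Markov's inequality, with probability $1-o(1)$ the exceptional sets have $o(x/\log x)$ elements in total. Fix such an outcome, and let $V$ be the rest of $\cA\cap S$. Consider the list of random sets containing $B$ copies of each $\be_q\cap V$. It has at most $4\pi(x)\le x$ members.

Each element of $V$ lies on average in at least $(1-5\eps)(1+7\eps)\ge1+\eps$ of these sets. Since $(x/\log x)^2>y$, two distinct elements of $V$ are congruent modulo at most one of the primes $q$. The expected number of sets containing both is therefore at most $4x^{-3/4}$. Lemma \ref{hcl} now leaves $O(y/\log^4x)=o(x/\log x)$ elements of $V$ uncovered, and each set that it selects lies in a single class modulo the corresponding prime.
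\end{proof}

\begin{proof}[Deduction of Theorem \ref{main}]
Take the parameters \eqref{params}. We first cover $\cC\cap\bS$, using the single quadruple
\[
\big(\cC,\ x/4,\ \lceil\Lambda^{-\eps/3}\log x\rceil,\ W\big)
\]
and $B=1$. The quadruple is admissible by \eqref{sizeC}, and its block size is small enough for Lemma \ref{criterion} because $\Lambda$ exceeds every fixed power of $\log_2x$. Here $\eta\ll(\log x)^{-20}$, which gives \eqref{condA}. For $n\in\cC$, \eqref{single} and \eqref{cost} give
\[
\sigma_W(n)\ll(\log_2x)^{-(1+2\eps)(1-\eps)}\,\frac{\log_2x\log_3x}{\log x}=o\Big(\frac1{\log x}\Big),
\]
so \eqref{condB} holds as well.

Next we cover $\cA_0\cap\bS$, with $B=4$. For the integers $j$ with $(\log_2x)^\eps\le j\le\log_2x$, put
\[
Q_j=2^{-j}x,\qquad L_j=\lceil2^{(1+\eps)j}\rceil,\qquad w_j=2^{(2+4\eps)j}.
\]
In this range $2^{\eps j}\ge\Lambda^2$ and $L_j\le(\log x)^{3/4}$. By \eqref{sizeA}, the quadruples $(\cA_0,Q_j,L_j,w_j)$ are admissible. From \eqref{eta} and \eqref{cost},
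\[
\eta_jL_jQ_j\sigma_{w_j}\ll\Big(\frac{(\log_2x)^2}{2^{\eps j}}+\frac1{(\log x)^{19}}\Big)\frac{x(\log_2x)^2}{\log x},
\]
and summing over $j$ proves \eqref{condA}. We have $\sum_j1/j=(1-\eps+o(1))\log_3x$. Hence, by \eqref{single} and \eqref{cost}, the left side of \eqref{condB} is at least
\[
\frac{4}{(1+\eps)e^\gamma\tau\log x}\sum_j\frac1{(2+4\eps)j}
=\frac{4(1-\eps+o(1))}{(1+\eps)(1+2\eps)(2+4\eps)e^\gamma}.
\]
As $2e^{-\gamma}>1.12$, this exceeds $1+7\eps$ when $\eps$ is small enough.

The two applications of Lemma \ref{criterion} use disjoint sets of primes in $(x/\log x,x/2]$, and with probability $1-o(1)$ both succeed. By Section \ref{strategy}, all of $[1,y]$ can then be covered. More than one class is used only for primes in $\bigcup_j(Q_j,2Q_j]$. These exceed $x/\log x$ and are $o(x)$, so there are $o(\pi(x))$ of them. This proves Theorem \ref{main} with $c=\eps/3$.
\end{proof}

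\begin{proof}[Deduction of Theorem \ref{arbitrary}]
Take $y=x\log^2x$, $z=x/\log x$ and $\tau=0$. Then $\sigma_w(n)=\sigma_w\sim\log w/\log x$ as $w\to\infty$. Let $\delta=1/11$, and for $4\le2^j\le(\log x)^{1-\delta-\eps}$ put
\[
Q_j=2^{-j}x,\qquad L_j=\lceil\eps^{-1}2^j(\log x)^\delta\rceil,\qquad w_j=4^j(\log x)^{3\delta+\eps}.
\]
These quadruples are admissible, with $L_j\ll(\log x)^{1-\eps}$. The sum in \eqref{condA} is at most $x(\log x)^{-1-\eps+o(1)}$. With $B=1$, the left side of \eqref{condB} tends to
\[
\int_0^{1-\delta-\eps}\frac{d\alpha}{2\alpha+3\delta+\eps}=\frac12\log\frac{2+\delta-\eps}{3\delta+\eps}.
\]
This exceeds $1+7\eps$ for small $\eps$, because $(2+\delta)/(3\delta)=23/3>e^2$. Lemma \ref{criterion} leaves $o(x/\log x)$ elements of $\cA$, and we cover them one at a time with the primes in $(x/2,x]$.
\end{proof}

\section{Concentration of the weights}\label{sec:conc}

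Fix an admissible quadruple. From now on $q$ and $q'$ run over the primes in $(Q,2Q]$. For each such $q$ and each $n\in\cA$, define
\[
\mathbf T_q=\frac1{N_q}\sum_{e\in\mathcal B_q}\bm\lambda(e),\qquad
\mathbf D(n)=\sum_q\frac{\bm\lambda(e_q(n))}{N_q},\qquad
d(n)=\frac1{\sigma_w(n)}\sum_q\frac1{N_q}.
\]

\begin{theorem}[Third reduction]\label{third}
\leavevmode
\begin{itemize}
\item[(i)] For every $q$ we have $\E\mathbf T_q=1$ and $\Var\mathbf T_q\ll\eta$.
\item[(ii)] Let $n\in\cA$. Conditionally on $n\in\bS$, the variable $\mathbf D(n)$ has mean $d(n)$ and variance $O(\eta\,d(n)^2)$.
\end{itemize}
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{second} from Theorem \ref{third}]
Fix an outcome of the random stage, and drop the boldface from the quantities that it determines. Call $q$ \emph{bad} if $T_q>1+\eps$, and in that case put $\be_q=\emptyset$. Otherwise select each $e\in\mathcal B_q$ with probability $\lambda(e)/((1+\eps)N_q)$ and put $\be_q=e\cap S$; with the remaining probability put $\be_q=\emptyset$. Property (i) follows from \eqref{crude}.

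Let $D'(n)$ be the contribution of the bad primes to $D(n)$. We take $\cE$ to be the set of $n\in\cA\cap S$ for which
\[
D(n)<(1-\eps)d(n)\qquad\text{or}\qquad D'(n)>\eps\,d(n).
\]
For every other $n\in\cA\cap S$,
\[
\sum_q\PR(n\in\be_q)=\frac{D(n)-D'(n)}{1+\eps}\ge\frac{1-2\eps}{(1+\eps)^2\sigma_w(n)}\sum_q\frac1q .
\]
The last sum is $(1+o(1))\log2/\log x$ by the prime number theorem, and (ii) follows.

We now average over the random stage. By \eqref{single}, $\PR(n\in\bS)\le\sigma_w$. Chebyshev's inequality and Theorem \ref{third}(ii) show that the first condition defining $\cE$ holds for $O(\eta|\cA|\sigma_w)$ elements on average, and $|\cA|\le LQ$. For the second condition, note that $T_q\ll(T_q-1)^2$ when $q$ is bad. Hence
\[
\E\sum_{n\in\cA}\mathbf D'(n)\le L\,\E\sum_{q\text{ bad}}\mathbf T_q\ll L\sum_q\Var\mathbf T_q\ll\frac{\eta LQ}{\log x}.
\]
Since $d(n)\gg1/(\sigma_w\log x)$, the second condition holds for $O(\eta LQ\sigma_w)$ elements on average. This proves (iii).
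\end{proof}

\section{Computing correlations}\label{sec:corr}

The dependence between the survival of two sets $f,f'$ is measured by
\[
R(f,f')=\frac{\sigma_w(f\cup f')\,\sigma_w(f\cap f')}{\sigma_w(f)\,\sigma_w(f')}.
\]
It has two sources. Elements of $f$ and $f'$ may be congruent modulo a prime, or they may share a prime factor on which the tilt acts. For a non-zero integer $k$ let
\[
X(k)=\sum_{\substack{w<p\le z\\ p\mid k}}\frac1p .
\]
For $e\subset[1,y]$, let $\Pi_e$ be the product of the primes in $(W,z]$ dividing some element of $e$. For $m'\in[1,y]\setminus e$ we define the error function
\[
F_e(m')=\sum_{\substack{d\mid(\Pi_e,m')\\ d>1}}d^{1/2}+\exp\Big(-\frac{(\log_2x)^2}2\Big)\sum_{m\in e}\exp\big(wX(m-m')\big).
\]

\begin{lemma}\label{correlation}
Let $e,e'\subset[1,y]$ have at most $L$ elements each, and suppose that $g=e\cap e'$ has at most one element. If $g\subset f\subset e$ and $g\subset f'\subset e'$, then
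\[
R(f,f')\le1+O(\eta)+\sum_{m'\in e'\setminus g}F_e(m').
\]
\end{lemma}

\begin{proof}
We may assume that $e\setminus g$ and $e'\setminus g$ are non-empty, as otherwise $R(f,f')=1$. Fix $p\in(w,z]$, abbreviate $\pi=\pi_p$ and $\theta=\theta_p$, and let $R_p$ be the factor of $R(f,f')$ at $p$. Let $K$ be the set of classes modulo $p$ that meet both $f$ and $f'$ but not $g$, and put $k_p=|K|$. Inclusion--exclusion gives
\[
\pi(f\cup f')=\pi(f)+\pi(f')-\pi(g)+\PR(\mathbf a_p\in K).
\]
As $(\pi(g)-\pi(f))(\pi(g)-\pi(f'))\ge0$, it follows that
\begin{equation}\label{Rp}
R_p\le1+\frac{\pi(g)\,\PR(\mathbf a_p\in K)}{\pi(f)\pi(f')}.
\end{equation}
Since $p>2L$, each of $\pi(f),\pi(f')$ is at least $\theta/2$, and is at least $1/2$ if the set contains no multiple of $p$.

Suppose first that $\theta=1$ or $0\notin K$. Then $\PR(\mathbf a_p\in K)=\theta k_p/p$. We claim that $\pi(f)\pi(f')\ge\theta\pi(g)/4$. This is clear if $\theta=1$. If $g$ contains a multiple of $p$, it holds because $\pi(g)\le\theta$. In the remaining case it holds because one of $f,f'$ contains no multiple of $p$. So \eqref{Rp} gives $R_p\le1+4k_p/p$.

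Now suppose that $\theta<1$ and $0\in K$. Let $f,f'$ and $f\cup f'$ occupy $\nu,\nu'$ and $\nu''$ classes modulo $p$. Then $\nu''=\nu+\nu'-k_p-|g|\ge\nu+\nu'-2k_p$, and \eqref{local} gives
\[
R_p\le\frac{1-\nu''/p}{\theta(1-\nu/p)(1-\nu'/p)}\le p^\tau\Big(1+\frac{8k_p}p\Big).
\]
In this case $p$ divides $G=\prod_{m'\in e'\setminus g}(\Pi_e,m')$.

Each class in $K$ contains some $m\in e\setminus g$ and some $m'\in e'\setminus g$. Thus $\sum_pk_p/p\le L^2X^*$, where $X^*$ is the largest value of $X(m-m')$ over all $m\in e\setminus g$ and $m'\in e'\setminus g$. Multiplying over $p$, we find that
\begin{equation}\label{twoterms}
R(f,f')\le G^\tau\exp(8L^2X^*)\le\tfrac12G^{2\tau}+\tfrac12\exp(16L^2X^*).
\end{equation}

Let $d$ be the largest of the factors $(\Pi_e,m')$ of $G$. By \eqref{ranges} and \eqref{admissible} we have $2\tau L\le1/2$, so $G^{2\tau}\le d^{1/2}$. Hence $G^{2\tau}$ either equals $1$ or is bounded by a term in the first sum of some $F_e(m')$.

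If $X^*\le(\log_2x)^2/w$, then $\exp(16L^2X^*)=1+O(\eta)$. Otherwise we use $16L^2\le w/2$ to obtain
\[
\exp(16L^2X^*)\le\exp(wX^*/2)\le\exp\big(-\tfrac12(\log_2x)^2\big)\exp(wX^*),
\]
which is a term in the second sum of some $F_e(m')$. Inserting these bounds in \eqref{twoterms} completes the proof.
\end{proof}

The next lemma sums the error over the entire interval. The saving is large enough to absorb the sparseness of $\cA$, and for this reason nothing need be known about the distribution of $\cA$.

\begin{lemma}\label{average}
If $e\subset[1,y]$ and $|e|\le L$, then
\[
\sum_{m'\in[1,y]\setminus e}F_e(m')\ll\frac y{(\log x)^{48}}.
\]
\end{lemma}

\begin{proof}
The number $\Pi_e$ has at most $L\log y\le\log^2x$ prime factors, all larger than $W$. So the first sum in $F_e$ contributes at most
\[
y\sum_{\substack{d\mid\Pi_e\\ d>1}}d^{-1/2}=y\Big(\prod_{p\mid\Pi_e}(1+p^{-1/2})-1\Big)\ll\frac{y\log^2x}{W^{1/2}}.
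\]
Next, $\exp(wX(k))=\sum_{d\mid k}h(d)$, where $h$ is multiplicative, is supported on squarefree products of primes in $(w,z]$, and satisfies $h(p)=\exp(w/p)-1\le2w/p$ at those primes. Therefore
\[
\sum_{1\le k\le y}\exp(wX(k))\le y\prod_{p>w}\Big(1+\frac{2w}{p^2}\Big)\ll y .
\]
The second sum thus contributes $O\big(Ly\exp(-\frac12(\log_2x)^2)\big)$, which is acceptable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}(i)]
The sets $\bS_w$ and $\bS_{w,z}$ are independent, so \eqref{lambda} gives $\E\bm\lambda(e)=1$ for every block. Hence $\E\mathbf T_q=1$.

Let $e,e'$ be different entries of $\mathcal B_q$. They are disjoint, and so
\[
\E\big(\bm\lambda(e)\bm\lambda(e')\mid\bS_w\big)=R(e\cap\bS_w,\ e'\cap\bS_w).
\]
We apply Lemma \ref{correlation}, whose bound does not depend on $\bS_w$. For fixed $e$ the blocks $e'$ are pairwise disjoint, so Lemma \ref{average} bounds the sum of their errors. Using \eqref{crude} on the diagonal, we obtain
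\[
\E\mathbf T_q^2\le1+O(\eta)+O\Big(\frac y{N_q(\log x)^{48}}\Big)+\frac{x^{o(1)}}{N_q}.
\]
This is $1+O(\eta)$, since $y/N_q\le\log^3x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}(ii)]
Let $\E_n$ denote expectation conditional on $n\in\bS$. Write
\[
\frac{\mathbf D(n)}{d(n)}=\sum_q\omega_q\mathbf Z_q,\qquad
\mathbf Z_q=\sigma_w(n)\bm\lambda(e_q(n)),\qquad
\omega_q=\frac{1/N_q}{\sum_{q'}1/N_{q'}}\ll\frac{\log^2x}x .
\]
Fix a value of $\bS_w$ containing $n$, and put $f_q=e_q(n)\cap\bS_w$. The event $f_q\subset\bS_{w,z}$ implies $n\in\bS_{w,z}$, so its conditional probability is $\sigma_w(f_q)/\sigma_w(n)$. Thus $\E_n\mathbf Z_q=1$, which gives the mean.

If $q\ne q'$, then $qq'>y$, and so $e_q(n)\cap e_{q'}(n)=\{n\}$. The same reasoning now gives
\[
\E_n(\mathbf Z_q\mathbf Z_{q'}\mid\bS_w)=R(f_q,f_{q'}).
\]
For fixed $q$, the sets $e_{q'}(n)\setminus\{n\}$ with $q'\ne q$ are disjoint from one another and from $e_q(n)$. Lemmas \ref{correlation} and \ref{average}, with \eqref{crude} for the diagonal, therefore yield
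\[
\E_n\Big(\sum_q\omega_q\mathbf Z_q\Big)^2\le1+O(\eta)+O\bigg(\frac{\log^2x}x\Big(\frac y{(\log x)^{48}}+x^{o(1)}\Big)\bigg)=1+O(\eta).\qedhere
\]
\end{proof}

\appendix

\section{Proof of the covering lemma}

We quote the case of \cite[Theorem 3]{FGKMT} in which all vertices have the same degrees. The general statement is also reproduced in \cite[Appendix A]{FKMPT}.

\begin{theoremA}[Probabilistic covering]
There is an absolute constant $C_0\ge1$ with the following property. Let $D,r\ge1$ and $0<\kappa\le1/2$, let $m\ge1$ be an integer, and put $A=2rm+1$. Suppose that
\begin{equation}\label{smallness}
0<\delta\le\Big(\frac{\kappa^A}{C_0\exp(AD)}\Big)^{10^{m+2}}.
\end{equation}
Let $J_1,\dots,J_m$ be disjoint non-empty finite sets. For $i\in\bigcup_jJ_j$, let $\be_i$ be a random subset of a finite set $V$ with $|\be_i|\le r$. Assume that for all $j$, all $i\in J_j$, all $v\in V$ and all $v'\in V\setminus\{v\}$,
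\[
\PR(v\in\be_i)\le\frac\delta{|J_j|^{1/2}},\qquad
\sum_{k\in J_j}\PR(v,v'\in\be_k)\le\delta,\qquad
\sum_{k\in J_j}\PR(v\in\be_k)=d_j .
\]
Put $P_0=1$ and $P_j=P_{j-1}\exp(-d_j/P_{j-1})$, and assume that $d_j\le DP_{j-1}$ and $P_j\ge\kappa$ for $1\le j\le m$. Then there are random sets $\be_i'$, each either empty or a possible value of $\be_i$, such that every $v\in V$ lies outside $\bigcup_i\be_i'$ with probability $O(P_m)$.
\end{theoremA}

As in \cite[Corollary 4]{FGKMT}, we distribute the sets among the rounds at random. The difference is that we let the rounds accelerate, so that only $O(\log_3x)$ of them are needed.

Choose $\beta\in(0,1)$ with $e^{3\beta}=1+\eps$, and put
\[
t_j=(1+\beta)^j-1,\qquad d_j=(t_j-t_{j-1})e^{-t_{j-1}}.
\]
Let $m$ be the least integer with $t_m\ge4\log_2x$. Then $m\ll\log_3x$ and $t_m\le9\log_2x$, and $d_j\ge\beta/\log^4x$ for $j\le m$. For $t\le t_j$ we have $t_{j-1}\ge(t-\beta)/(1+\beta)$. Hence
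\[
\sum_{j\ge1}d_j\le\int_0^\infty\exp\Big(-\frac{t-\beta}{1+\beta}\Big)\,dt\le e^{2\beta}.
\]

We may therefore assign each index $i\le s$, independently, to at most one of $J_1,\dots,J_m$, choosing $J_j$ with probability $e^{-2\beta}d_j$. For given $v$ and $j$, the sum $\sum_{i\in J_j}\PR(v\in\be_i)$ then has mean at least $e^\beta d_j$. It consists of at most $x$ independent terms in $[0,x^{-3/4}]$. By Hoeffding's inequality, it is smaller than $d_j$ with probability at most $\exp(-x^{1/3})$. A union bound gives an assignment for which the sum is at least $d_j$ for all $v$ and $j$. We fix such an assignment. The sets $J_j$ are non-empty unless $V$ is empty, in which case there is nothing to prove.

For $i\in J_j$, retain each element $v$ of $\be_i$ with probability $d_j/\sum_{k\in J_j}\PR(v\in\be_k)$, independently of everything else. The thinned sets have degrees exactly $d_j$, and induction gives $P_j=e^{-t_j}$. We apply Theorem A to them with
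\[
r=\frac{\log x}{(\log_2x)^C},\qquad D=9\log_2x,\qquad\kappa=(\log x)^{-9},\qquad\delta=x^{-1/4}.
\]
Only \eqref{smallness} remains to be checked. Since $10^m=(\log_2x)^{O(1)}$, a sufficiently large $C=C(\eps)$ gives
\[
10^{m+2}\big(A\log(1/\kappa)+AD+\log C_0\big)\ll10^m\,m\,r\log_2x=o(\log x),
\]
as required.

The expected number of uncovered vertices is therefore $O(e^{-t_m}|V|)=O(|V|/\log^4x)$. Take an outcome that leaves no more than this. Each selected set is contained in a possible value of the original $\be_i$, and we enlarge it to that value. For the unassigned indices we take any possible value. This proves Lemma \ref{hcl}.\qed

\end{document}
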